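# Pathwidth Deletion Has No Uniform Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathwidth-η Deletion asks whether deleting $k$ vertices can reduce the pathwidth of a graph to at most $\eta$. For every fixed $\eta$ the problem has a polynomial kernel. It has remained open whether the degree of the polynomial can be independent of $\eta$. The corresponding question has a positive answer for treedepth and a negative one for treewidth.

We settle the question for pathwidth. We show that (i) pieces of bounded cut-rank can be replaced by small representatives, which yields a compression of degree four, (ii) a single piece with an unrestricted attachment can store an arbitrary $d$-ary relation, and (iii) consequently, unless NP ⊆ coNP/poly, the degree of any polynomial kernel is $\Omega(\log\eta/\log\log\eta)$.

## 1 Introduction

A kernelization shrinks an instance with parameter $k$, in polynomial time, to an equivalent instance whose size is bounded in terms of $k$. Many kernelization theorems cover a whole family of problems, indexed by a constant $\eta$. The kernels are *uniform* if their size is $g(\eta)\cdot k^c$ for an absolute constant $c$.

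A central family consists of the problems of deleting $k$ vertices to reach bounded width. Fomin, Lokshtanov, Misra and Saurabh [11] obtained polynomial kernels for deletion to treewidth, pathwidth and treedepth at most $\eta$, with degrees that depend on $\eta$. Giannopoulou, Jansen, Lokshtanov and Saurabh [14] proved that this dependence is necessary for treewidth, unless NP ⊆ coNP/poly. For treedepth they gave a uniform kernel with $O(k^6)$ vertices. Sharma and Włodarczyk [17] showed that uniformity can be recovered for treewidth at the price of a 2-approximation, and further lower bounds for minor deletion appear in [15].

Pathwidth lies between treewidth and treedepth, and its status has remained open. There is a quadratic kernel for $\eta=1$ [8], and Ghazy, Greilhuber, Hartmann and Sharma [13] recently made progress towards a uniform kernel for all $\eta$. The best lower bound known to us is the general quadratic bound of Dell and van Melkebeek [9]. We prove that no uniform kernel exists unless NP ⊆ coNP/poly.

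Our compression in Section 4 follows an idea of Eiben, Ganian and Szeider [10], which builds on [12] and is related to protrusion replacement [3]. They count a large vertex set as a single object whenever it has bounded width and a simple neighborhood. Such a set has one of boundedly many types and can be exchanged for a small representative. For the lower bound, we build a piece that has too many types to be replaced.

Section 3 shows how to analyze a solution on the level of homogeneous sets, which we call blocks. In Section 4 we apply the replacement technique of [10] to obtain a uniform compression whenever the components outside a modulator have bounded cut-rank. The general question therefore depends on what one component with a complicated neighborhood can do.

Section 5 contains the main construction. For each relation $R\subseteq[n]^d$ we build a component, attached to $O(n)$ modulator vertices, whose deletion cost reveals whether the surviving modulator vertices spell a tuple of $R$. Section 6 derives our main result, Theorem 3, which excludes kernels of size $O(k^{d-2-\varepsilon})$ whenever $\eta\ge16(100d)^d$.

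## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$. Graphs are finite and simple. Constants hidden in $O(\cdot)$ may depend on $\eta$ and on other fixed quantities.

### 2.1 Layouts and Modulators

A *layout* of a graph assigns a nonempty closed interval $I(v)$ to each vertex so that adjacent vertices receive intersecting intervals. We call points of the line *times*, and $v$ is *alive* at the times in $I(v)$. The *load* of a layout is the maximum number of vertices alive at one time. We often describe a layout by the order in which vertices are introduced and discarded.

Throughout, $w=\eta+1$. A graph has pathwidth at most $\eta$ exactly if it has a layout of load at most $w$. For fixed $\eta$ this can be tested in linear time [2]. We use freely that pairwise intersecting intervals share a time, and that the intervals of a connected vertex set form an interval.

A *modulator* of $G$ is a set $Y$ such that $G-Y$ has pathwidth at most $\eta$. The minimum size of a modulator is $\mathrm{del}(G)$. Pathwidth-η Deletion asks whether $\mathrm{del}(G)\le k$.

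### 2.2 Modules and Cut-Rank

A *module* is a vertex set whose members all have the same neighbors outside it. Two disjoint sets are *joined* if all edges between them are present.

The *cut-rank* of a set $C$ is the rank over GF(2) of the adjacency matrix between $C$ and its complement. The split-modules used in [10] have cut-rank at most one. If $C$ has cut-rank at most $c$, then its vertices have at most $2^c$ distinct neighborhoods outside $C$.

### 2.3 Kernels and Lower Bounds

A *bikernel* of size $f$ is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance, of an arbitrary problem, with at most $f(k)$ bits. Every kernel is a bikernel.

**Fact 1** ([4, 9]). *Let $Q$ be a parameterized problem and $D\in\mathbb N$. Suppose that any $t$ graphs on $s$ vertices can be transformed in polynomial time into one instance of $Q$ with parameter $t^{1/D}s^{O(1)}$, which is positive exactly if one of the graphs is 3-colorable. Then, unless* NP ⊆ coNP/poly, *$Q$ has no bikernel of size $O(k^{D-\varepsilon})$ for any $\varepsilon>0$.*

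### 2.4 Monadic Second Order Types

The *$q$-type* of a colored graph, possibly with a distinguished vertex set, is the set of MSO formulas of quantifier rank at most $q$ that it satisfies. For fixed $q$ and a fixed set of colors there are finitely many types.

**Fact 2** (see [7]). *Let $C\subseteq V(G)$ be colored so that vertices of equal color have equal neighborhoods outside $C$. Obtain $G'$ by replacing $G[C]$ with a colored graph $C'$, where each color keeps its outside neighborhood. If $(G[C],Y\cap C)$ and $(C',Y')$ have the same $q$-type, then so do $(G,Y)$ and $(G',(Y\setminus C)\cup Y')$.*

**Fact 3** ([1, 2]). *For colored graphs of bounded pathwidth, one can compute in polynomial time the $q$-type of the graph and the minimum size of a vertex set of any given $q$-type.*

Graphs of pathwidth at most $\eta$ have finitely many forbidden minors [16]. Hence there is an MSO formula $\varphi(Y)$ which states that $Y$ is a modulator.

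## 3 Blocks

Our construction is assembled from simple homogeneous sets.

**Definition 1.** A *block partition* of a graph is a partition of its vertices into cliques that are modules. Its parts are *blocks*. For a family $\mathcal A$ of blocks, $\|\mathcal A\|$ denotes the total number of their vertices.

Any two blocks are joined or have no edge between them. The next lemma lets us treat a block as one object even when a solution deletes part of it. Intersecting the intervals of a clique is a standard device, see [6].

**Lemma 1.** *Let $Y$ be a modulator of a graph with a block partition. The blocks can be given nonempty intervals so that joined blocks receive intersecting intervals, and every family $\mathcal A$ of blocks alive at a common time satisfies*
$$\|\mathcal A\|\le w+\Big|Y\cap\bigcup\mathcal A\Big|.$$

*Proof.* Take a layout of $G-Y$ of load at most $w$. Give a block $S$ the interval $\bigcap_{v\in S\setminus Y}I(v)$, which we take to be the whole line if $S\subseteq Y$. A block is a clique, and so is the union of two joined blocks. This gives the required intersections. Whenever a block is alive, all of its undeleted vertices are alive, and the inequality follows. ∎

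In particular, consider a path of blocks whose first block is alive at some time $\le t$ and whose last block is alive at some time $\ge t$. Then some block of the path is alive at $t$, regardless of which vertices were deleted.

## 4 A Case Study: Components of Bounded Cut-Rank

In this section the input includes a modulator $X$, and we may assume $k<|X|$. We first bound the number of components of $G-X$. Marking components for pairs of modulator vertices is a familiar technique [5, 14], and we claim no priority for this step.

**Lemma 2.** *In polynomial time one can delete all but $O(|X|^3)$ components of $G-X$ without changing the answer.*

*Proof.* A component *serves* a pair $x,z\in X$, where $x=z$ is allowed, if it has a neighbor of each. First, for every pair, mark $k+w+1$ components serving it. Call the components left unmarked *late*. Next, for every pair and every $h\in[w]$, mark $k+2w+1$ late components of pathwidth $h-1$ serving it. If too few candidates exist, mark all of them. Delete the unmarked components.

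Let $Y$ be a solution for the remaining graph, and fix a layout of load at most $w$ after deleting $Y$. Any two neighbors of a late component that are not in $Y$ have intersecting intervals. Otherwise $w+1$ marked components that avoid $Y$ would each have a vertex alive at a time between the two intervals.

We reinsert the deleted components one at a time. Let $C$ be one of them, of pathwidth $h-1$. If $N(C)\subseteq Y$, append a layout of $C$. Otherwise the intervals of $N(C)\setminus Y$ have a nonempty intersection $J$, and $J=I(x)\cap I(z)$ for some pair $x,z\in N(C)\setminus Y$.

At least $2w+1$ marked late components of pathwidth $h-1$ serve this pair and avoid $Y$. One of them, $W$, has no vertex alive at either endpoint of $J$. Since $W$ is connected and meets both $I(x)$ and $I(z)$, it is laid out inside $J$.

Choose a time $t$ that maximizes the number $m\ge h$ of alive vertices of $W$. Let $p$ be a time at which all of $N(W)\setminus Y$ is alive, and assume by symmetry that $t\le p$. Stretch $t$ into an interval, keeping alive the at most $w-m$ vertices outside $W$ that were alive at $t$.

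Lay out $C$ in the first half of this interval. Move the part of the layout of $W$ up to time $t$ into the second half. A neighbor that met $W$ at a time $\le t$ is alive at $p$, and hence at $t$. We therefore obtain a layout of load at most $w$ that includes $C$. ∎

**Theorem 1.** *Fix $\eta$ and $c$. On instances with a given modulator $X$ such that every component of $G-X$ has cut-rank at most $c$, Pathwidth-η Deletion has a bikernel of size $O(|X|^4)$.*

*Proof.* Apply Lemma 2, and then use the annotated replacement of [10, 12] as follows. Let $q$ be the quantifier rank of $\varphi$. Color each component $C$ by the neighborhoods of its vertices in $X$. Replace it by a smallest colored graph $C'$ of the same $(q+1)$-type. This graph has constant size and can be found by enumeration.

Subsets of $C$ and of $C'$ realize the same $q$-types. Give each subset of $C'$ a weight equal to the minimum size of a subset of $C$ of its $q$-type, capped at $k+1$. Fact 3 computes these weights.

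By Fact 2, the input is positive exactly if the new graph has a set $Y$ satisfying $\varphi$ for which $|Y\cap X|$ plus the weights of all sets $Y\cap C'$ is at most $k$. Each of the $O(|X|^3)$ components is described by $O(|X|)$ bits. ∎

## 5 Storing a Relation in One Component

We now construct a *table* $\Gamma_R$ for a relation $R\subseteq[n]^d$. A rigid frame divides time into $d$ halls, followed by an unrestricted region. The table consists of rows of cells, and every cell above the last level contains another row.

The surviving modulator vertices select one cell in the top row. Its siblings fit into the first hall, but the selected cell is pushed beyond the frame. This exposes the row inside it, and the process repeats with the second hall. After $d$ rounds, the cost depends on one cell among $n^d$.

### 5.1 The Construction

Fix $d\ge3$ and $w\ge16(100d)^d$. For $j\in[d]$ let
$$e_j=(100d)^{d-j},\quad q_j=4e_j,\quad r_j=20d\,e_j,\quad \ell_j=\sum_{i\le j}(4i+6)e_i,\quad K_j=6\sum_{i\ge j}e_i.$$
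Put $q_{d+1}=K_{d+1}=\ell_0=0$, $K=K_1$, $b=400d\,e_1$ and $\Lambda_g=\sum_{g<h\le2d}r_{\lceil h/2\rceil}$. Then $w\ge4b$ and
$$\sum_{i>j}e_i<\frac{e_j}{99d},\qquad K_{j+1}<e_j,\qquad K_j<7e_j,\qquad \Lambda_0+\ell_d+K<\frac b4. \tag{1}$$

**Selectors.** For $h\in[2d]$ and $a\in[n]$ there is a block $Z_{h,a}$ of size $r_{\lceil h/2\rceil}$. All selectors are pairwise joined.

**Frame.** For $0\le g\le2d+1$, the *gate* $F_g$ is a clique of size $w-\Lambda_g-\ell_{\lfloor g/2\rfloor}$. Each of its vertices is a block of its own. The gate is joined to all $Z_{h,a}$ with $h>g$. Gate sizes are nondecreasing in $g$, and by (1) they exceed $w+K-b/4$.

For $g\le2d$, the first $\mu_g$ vertices of $F_g$ are matched, in order, to the first $\mu_g$ vertices of $F_{g+1}$. Here $\mu_g=|F_g|-b$ for even $g$, and $\mu_g=|F_g|-b/4$ for odd $g$. The stretch between $F_{2j}$ and $F_{2j+1}$ is *hall $j$*.

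**Cables.** A *cable* of level $j$ and base $s$ is a path of blocks $S_j,\dots,S_d$ with
$$|S_i|=s+e_{j+1}+\dots+e_i.$$
We call $S_i$ its block of *index* $i$. For $i>j$, the block $S_i$ is joined to $Z_{2i,a}$ for every $a\in[n]$.

**Rows.** For each $u\in[n]^{j-1}$, where $j\in[d]$, there is a *row* $u$ of level $j$. It has *posts* $P_0,\dots,P_n$, which are blocks of size $q_j$. The posts $P_0$ and $P_n$ are the first blocks of two cables of level $j$ and base $q_j$, called the *end cables*. For $a\in[n]$, the selector $Z_{2j,a}$ is joined to $P_{a-1}$ and $P_a$. Between these two posts lies the *cell* $ua$.

**Cells.** The cell $ua$ has the following form, where a column denotes two parallel branches:
$$P_{a-1}-\binom{\text{fuse}}{\text{tether}}-E-\binom{\text{bypass}}{\text{row }ua}-E'-\binom{\text{fuse}}{\text{tether}}-P_a.$$

- The *hubs* $E,E'$ are blocks of size $b/2$. Each has a *ballast*, a block of size $b/2+q_j$ joined only to that hub.
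- Each *fuse* is a block of size $3e_j$, joined to its post, its hub and $Z_{2j-1,a}$.
- Each *tether* is a cable of level $j$ and base $e_j$. Its first block is joined to its post and to $Z_{2j,a}$. Its last block is joined to its hub.
- The *bypass* is a block of size $q_j-q_{j+1}$ joined to both hubs.
- If $j<d$, the last blocks of the two end cables of row $ua$ are joined to $E$ and $E'$, respectively. If $j=d$, there is no inner row.

The last blocks of the end cables of the level-1 row are joined to each other and to $F_{2d+1}$. Finally, **for each $\vec a\in[n]^d\setminus R$, one fuse of the cell $\vec a$ receives one extra vertex.** This completes $\Gamma_R$.

Given $\vec a=(a_1,\dots,a_d)$, write $Z_h=Z_{h,a_{\lceil h/2\rceil}}$. Let $\Gamma_R[\vec a]$ be the table with all other selectors removed. On level $j$, the row $a_1\dots a_{j-1}$ and the cell $a_1\dots a_j$ are *selected*. So are the two fuses of that cell and four cables: the end cables of the row and the tethers of the cell.

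The bases of these four cables sum to $10e_j$. It follows that the blocks of index $j$ in all selected cables of levels at most $j$ have total size $\ell_j$.

### 5.2 Finding a Layout

**Lemma 3.** *The selected fuses form a modulator of $\Gamma_R[\vec a]$.*

*Proof.* We first show, by downward induction on $j$, that a cell of level $j$ can be *swept*. This means that, ignoring selectors, it has a layout which begins with one post alone, ends with the other post alone, and has load at most $b+q_j$.

Starting from a post, introduce the fuse, the tether and the hub, and then discard everything except the hub. Introduce and discard the ballast, which gives load $b+q_j$. Introduce the bypass and the adjacent end cable of the inner row, if there is one. Discard the hub and all of that cable except its post. Sweep the inner cells, with load at most
$$(q_j-q_{j+1})+(b+q_{j+1})=b+q_j.$$
Finish symmetrically. In the remaining steps, at most one hub and $10de_1$ further vertices are alive, so the load is at most $b$.

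Now delete the selected fuses and pass through the gates in order. While all of $F_g$ is alive, the other alive blocks will be:

- the selectors $Z_h$ with $h>g$;
- the blocks of index $\lfloor g/2\rfloor$ in the selected cables of levels at most $\lfloor g/2\rfloor$.

There is one exception. At $g=2j$, the posts $P_{a_j-1},P_{a_j}$ of the selected row stand in for $P_0,P_n$, which have the same size. In each case the load is exactly $w$.

To advance from $F_g$, discard its unmatched vertices and use the free room as follows.

- If $g=2j-1$, the room is $b/4\ge\ell_j$. Introduce the blocks of index $j$ in the selected cables of lower levels. Also introduce the two posts of the selected cell of level $j$ and the first blocks of its tethers. All of them meet $Z_{2j}$. Then discard the blocks of index $j-1$.
- If $g=2j\ge2$, the room is $b$. Sweep the selected row of level $j$ from $P_{a_j-1}$ to $P_0$, and then from $P_{a_j}$ to $P_n$. A sweep exceeds the size of a post by at most $b$. The only remaining selectors adjacent to the swept cells and the new posts are $Z_h$ with $h>2j$, and these are alive.

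Next discard $Z_{g+1}$, if it exists. Exchange the matched vertices for their partners one at a time, and introduce the rest of $F_{g+1}$. The load stays at most $w$ because $\mu_g<|F_{g+1}|$.

After the last gate, discard the frame and keep the last blocks of all selected cables alive. Only the hubs, ballasts and bypasses of the selected cells remain. Lay them out cell by cell, one hub at a time, with load at most $\ell_d+b+2q_1\le w$. ∎

### 5.3 Ruling Out Cheaper Solutions

Fix a modulator $Y$ of $\Gamma_R[\vec a]$ with $|Y|\le K$, and give the blocks intervals as in Lemma 1. Every family of simultaneously alive blocks then has total size at most $w+K$.

Choose a time $\tau_g$ at which $F_g$ and all $Z_h$ with $h>g$ are alive. For $g=2d+1$, require also that the two cable blocks joined to $F_g$ are alive. These times exist because the blocks in question are pairwise joined.

**Lemma 4.** *Up to reversing time, $\tau_0<\dots<\tau_{2d+1}$. At every time in $[\tau_g,\tau_{g+1}]$, at least $\mu_g$ vertices of $F_g\cup F_{g+1}$ are alive. No hub is alive at any $\tau_g$.*

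*Proof.* Let $g<g'<g''$. The matchings give at least $w-5b/4$ disjoint paths from $F_{g'}$ to $F_{g''}$ that avoid $F_g$. If $\tau_g$ lay weakly between $\tau_{g'}$ and $\tau_{g''}$, at least $2w-3b/2>w+K$ vertices would be alive at $\tau_g$. Symmetrically, $\tau_{g''}$ does not lie between the other two times. Thus the sequence is strictly monotone.

The second claim holds because each matching edge has an alive endpoint. The third follows from $|F_g|+b/2>w+K$. ∎

The *joints* of a row are the blocks of its end cables, its posts, and the hubs of its cells. They occur in a linear order along the row.

**Lemma 5.** *Suppose that, in a row of level $j$, one joint is alive at some time $\le t$ and one joint is alive at some time $\ge t$. Then the blocks between these joints, inclusive, that are alive at $t$ have total size at least $q_j$.*

*Proof.* We use downward induction on $j$. Every joint has size at least $q_j$, so assume that no joint in this range is alive at $t$. Then two consecutive joints lie on opposite sides of $t$. They are not joined, so they are connected by parallel branches.

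A fuse and a tether contribute at least $3e_j+e_j=q_j$. A bypass contributes $q_j-q_{j+1}$. If $j<d$, the inner row contributes at least $q_{j+1}$ by induction, applied to the last blocks of its end cables. ∎

**Definition 2.** Level $j$ is *settled* if $Z_{2j-1}$ ends before $\tau_{2j-1}$, $Z_{2j}$ ends before $\tau_{2j}$, and both hubs of the selected cell of level $j$ start after $\tau_{2d+1}$.

Call a cable *anchored* if its last block is alive at some time $\ge\tau_{2d+1}$. If all levels below $j$ are settled, then all selected cables of these levels are anchored. So are the selected end cables of level $j$.

Each selected cable has a *strand*. The strand of a tether is the tether itself. The strand of an end cable is the part of its row from the last block of the cable to the nearer post of the selected cell, inclusive. Strands are pairwise disjoint and contain no selected fuse. Strands of levels below $j$ are disjoint from the selected row of level $j$.

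**Lemma 6.** *Let $j\in[d+1]$, let all levels below $j$ be settled, and let $g\in\{2j-1,2j\}$ with $g\le2d+1$. Let $\mathcal A_g$ consist of $F_g$, the selectors $Z_h$ with $h>g$, and the blocks alive at $\tau_g$ in the strands and selected fuses of levels below $j$.*

*Each of these strands contributes at least the size of its cable's block of index $j-1$. Moreover,*
$$\|\mathcal A_g\|\ge w+K-K_j-(\ell_{\lfloor g/2\rfloor}-\ell_{j-1}). \tag{2}$$
*If $j=d+1$ and $\vec a\notin R$, the bound increases by one.*

*Proof.* Consider a selected cable of level below $j$. Unless it is an end cable of level $j-1$, its block $S_{j-1}$ is joined to $Z_{2j-2}$, which ends before $\tau_g$. The cable is anchored, so one of $S_{j-1},\dots,S_d$ is alive at $\tau_g$. Each of these has size at least $|S_{j-1}|$.

For an end cable of level $j-1$, the strand ends in a post joined to $Z_{2j-2}$. Lemma 5 gives a contribution of at least $q_{j-1}=|S_{j-1}|$. Altogether the strands contribute at least $\ell_{j-1}$.

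A selected fuse of level $i<j$ meets $Z_{2i-1}$ before $\tau_g$ and its hub after $\tau_g$. Hence all these fuses are alive at $\tau_g$. They contribute $K-K_j$, plus the extra vertex in the stated case. The gate and the selectors contribute $w-\ell_{\lfloor g/2\rfloor}$. ∎

**Lemma 7.** *All levels are settled.*

*Proof.* Let $j\in[d]$ and assume that all lower levels are settled. We proceed in four steps.

*I. The selectors end in time.* Let $g\in\{2j-1,2j\}$. By (1),
$$|Z_g|=20de_j>K_j+(4j+6)e_j.$$
If $Z_g$ were alive at $\tau_g$, adding it to (2) would give a total above $w+K$. Since $Z_g$ is alive at $\tau_0$, it ends before $\tau_g$.

*II. Both hubs of the selected cell start after $\tau_{2j-1}$.* Otherwise, by Lemma 4, some hub $E$ ends before $\tau_{2j-1}$. Apply Lemma 5 to $E$ and the last block of each of the two anchored end cables of its row. The two ranges share only $E$, which is not alive at $\tau_{2j-1}$.

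We obtain alive blocks of total size at least $2q_j=8e_j>K_j$ outside $\mathcal A_{2j-1}$. Together with (2), this exceeds $w+K$.

*III. Almost all of $Y$ is spent at gate $2j-1$.* By I and II, both selected fuses of level $j$ are alive at $\tau_{2j-1}$. Add them to $\mathcal A_{2j-1}$ and call the result $\mathcal A$. Then
$$\|\mathcal A\|\ge w+K-K_{j+1}.$$
By Lemma 1, at most $K_{j+1}$ vertices of $Y$ lie outside $\mathcal A$.

Furthermore, $\mathcal A$ contains no block of index at least $j$ from a selected cable of level below $j$. Such a block would raise the contribution of its strand by at least $e_j>K_{j+1}$, giving $\|\mathcal A\|>w+K$.

*IV. Both hubs start after the last gate.* Let $t$ be a time at which a hub $E$ of the selected cell and its ballast are alive. By II we have $t>\tau_{2j-1}$. For odd $g$ we have $\mu_g+b>w+K$, so $t\notin[\tau_g,\tau_{g+1}]$.

Suppose that $t\in[\tau_{2i},\tau_{2i+1}]$ for some $i$ with $j\le i\le d$. Form a family $\mathcal B$ of blocks alive at $t$, consisting of:

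- $\mu_{2i}$ vertices of $F_{2i}\cup F_{2i+1}$;
- $E$ and its ballast, of total size $b+q_j$;
- one block of index at least $j$ from each selected cable of level below $j$;
- blocks of total size at least $q_j$ from the strand of each selected end cable of level $j$.

The third item exists because the block of index $j$ is joined to $Z_{2j}$, which ends before $t$, and the cable is anchored. The fourth exists by Lemma 5, since both posts of the selected cell are joined to $Z_{2j}$. These two items have total size at least $\ell_j-2e_j$. Therefore
$$\|\mathcal B\|\ge\mu_{2i}+b+q_j+\ell_j-2e_j=w+2e_j-\Lambda_{2i}-(\ell_i-\ell_j).$$
By (1), $\Lambda_{2i}+\ell_i-\ell_j\le50d\sum_{h>j}e_h<e_j$. Thus $\|\mathcal B\|>w+e_j$.

On the other hand, $\mathcal B$ is disjoint from $\mathcal A$ by III and the disjointness of strands. Lemma 1 then gives $\|\mathcal B\|\le w+K_{j+1}<w+e_j$, a contradiction.

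Hence $t>\tau_{2d+1}$. Since $E$ is not alive at $\tau_{2d+1}$, it starts after that time. ∎

**Theorem 2.** *We have $\mathrm{del}(\Gamma_R[\vec a])=K$ if $\vec a\in R$, and $\mathrm{del}(\Gamma_R[\vec a])=K+1$ otherwise.*

*Proof.* Lemma 3 gives both upper bounds. Let $Y$ be a modulator with $|Y|\le K$. By Lemma 7, we can apply Lemma 6 with $j=d+1$. It gives $\|\mathcal A_{2d+1}\|\ge w+K$, with strict inequality if $\vec a\notin R$. By Lemma 1, $|Y|=K$ and $\vec a\in R$. ∎

The $2^{n^d}$ tables share the same $O(n)$ selector vertices, and any two of them have different costs for some choice of surviving selectors. So any scheme of representatives that preserves these costs needs $n^d$ bits for some table. This conclusion requires no complexity assumption.

## 6 Applications of Tables

We now combine tables to obtain the lower bound. The following observation lets us keep different tables consistent.

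**Observation 1.** *In a layout of load at most $w$, no connected set can have neighbors in three cliques of size $w$ that are disjoint from it and from each other.*

*Proof.* The three cliques are fully alive at three distinct times. The connected set together with the first and last cliques is connected. Hence it has a vertex alive at the middle time, where the load is already $w$. ∎

**Theorem 3.** *Let $d\ge3$, $\eta\ge16(100d)^d$ and $\varepsilon>0$. Unless* NP ⊆ coNP/poly, *Pathwidth-η Deletion has no bikernel of size $O(k^{d-2-\varepsilon})$. The same holds when the parameter is the size of a modulator given with the input.*

*Proof.* We apply Fact 1. Given $t$ graphs on the vertex set $[s]$, where we may assume $s\ge2$, let $n=\max(3,\lceil t^{1/(d-2)}\rceil)$. After repeating graphs if necessary, index them as $H_{\vec c}$ for $\vec c\in[n]^{d-2}$.

Take variables $x_1,\dots,x_{d-2},y_1,\dots,y_s$ with domain $[n]$. For each of the $m=\binom s2$ pairs $u<v$, impose on $(x_1,\dots,x_{d-2},y_u,y_v)$ the constraint
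$$R_{uv}=\{(\vec c,\alpha,\beta):\alpha,\beta\le3,\text{ and }\alpha\ne\beta\text{ if }uv\in E(H_{\vec c})\}.$$
These constraints are simultaneously satisfiable exactly if some input graph is 3-colorable.

*Construction.* The graph $G$ contains a table for each constraint. In this table, the selectors $Z_{2j-1,a}$ and $Z_{2j,a}$ represent the value $a$ of the constraint's $j$-th variable.

For each variable, add $M=m(w+K)+3$ *guards*. A guard has a central clique consisting of $w-1$ fillers and $n$ *value vertices* $v_1,\dots,v_n$. It also has two further cliques of size $w$. Every value vertex is adjacent to one fixed vertex in each of these two cliques. In addition, $v_a$ is joined to every selector, in every table, that represents a value other than $a$ of its variable. Put
$$k=(d-2+s)M(n-1)+m\big((n-1)\Lambda_0+K\big)=O(ns^3).$$
The construction takes polynomial time.

*From an assignment to a solution.* Given a satisfying assignment, delete all selectors and value vertices that disagree with it. Also delete the selected fuses in each table. This removes exactly $k$ vertices and all edges between guards and tables.

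The tables have pathwidth at most $\eta$ by Lemma 3. In each guard, we can lay out the three cliques consecutively, with the central one in the middle.

*From a solution to an assignment.* Let $Y$ be a modulator with $|Y|\le k$. It contains at least $n-1$ vertices of the central clique of each guard. It also contains at least $n\Lambda_0-w$ selector vertices of each table, since these form a clique. These requirements leave at most $m(w+K)$ further deletions.

Thus each variable has three guards that lose exactly $n-1$ vertices. Each of these guards retains both outer cliques and at least one value vertex. Choose a surviving value from each of the three guards, and assign the variable a most frequent one among them, say $a$.

Every value $a'\ne a$ differs from at least two of the three chosen values. A surviving selector vertex representing $a'$ would therefore form, with two value vertices, a connected set adjacent to four disjoint cliques of size $w$. Observation 1 excludes this. Hence $Y$ contains every selector that disagrees with the assignment.

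By Theorem 2, each table requires at least $K$ additional deletions, and $K+1$ if its constraint is violated. The value of $k$ forces all constraints to hold. Fact 1, with $D=d-2$, now proves the first statement.

For the second statement, let $X$ consist of all value vertices, all selectors, and the selected fuses of one arbitrary tuple in each table. By Lemma 3 this is a modulator, and $|X|=O(ns^3)$. ∎

For a given large $\eta$, choose the largest $d$ with $16(100d)^d\le\eta$. This yields the announced bound.

**Corollary 1.** *Unless* NP ⊆ coNP/poly, *every polynomial kernel for Pathwidth-η Deletion has degree $\Omega(\log\eta/\log\log\eta)$. In particular, there is no uniform polynomial kernel.*

## 7 Conclusion

Pathwidth behaves like treewidth with respect to uniform kernelization. Theorems 1 and 3 also identify the cause. When the components outside a modulator have bounded cut-rank, a compression of degree four exists for every $\eta$. Without this restriction, one component can distinguish all $d$-tuples of modulator vertices.

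We have not determined the optimal degree. Our levels require geometrically decreasing costs, because evading one level must cost more than all deeper levels together. It would be interesting to know whether the degree has to grow polynomially in $\eta$, and to find the least $\eta$ for which kernels of quadratic size cease to exist.
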